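\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[lemma]{Definition}
\newtheorem{notat}[lemma]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\CTP}{\mathrm{CTP}}
\newcommand{\Li}{\mathrm{Li}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\lev}{lev}
\newcommand{\Seli}{\Sel^{\sqrt{-3}}}

\title{\sffamily\bfseries The $3$-Selmer group of cubic twists without the large sieve}
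\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koymans and Smith \cite{KS} found the distribution of $3$-Selmer ranks in the family $y^2=x^3+dn^2$ for every nonzero integer $d$. Their proof builds a theory of generalized R\'edei symbols and establishes a trilinear large sieve for them.

We give a short proof of the same theorem that uses no R\'edei symbols and no large sieve. A first moment bound shows that elements of the $\sqrt{-3}$-Selmer group are usually determined by their ramification away from the largest prime factors of $n$. After this, the Cauchy--Schwarz inequality reduces the equidistribution of the Cassels--Tate pairing to the Chebotarev density theorem in fields of degree at most $108$.
\end{abstract}

\section{Introduction}
For nonzero integers $d$ and $n$, consider the elliptic curve
\[
E_{d,n}: y^2=x^3+dn^2
\]
over $\Q$. With $d$ held fixed, these curves are cubic twists of one another. The case $d=-432$ is the curve $x^3+y^3=n$, so bounds for Selmer groups in this family limit how often an integer can be a sum of two rational cubes.

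Alp\"oge, Bhargava and Shnidman \cite{ABS} used the geometry of numbers to show that the $2$-Selmer group has average size $3$ in each such family. At the prime $3$, one starts instead from the isogeny $\sqrt{-3}:E_{d,n}\to E_{-27d,n}$, whose kernel is generated by a point with $x=0$. The dual isogeny has the same form, and we get two Selmer groups $\Seli E_{d,n}$ and $\Seli E_{-27d,n}$. For almost all $n$, one of them vanishes and the other is large. This was shown by Chan \cite{Chan} for $d=1$ and by Koymans and Smith \cite{KS} in general. The latter authors went on to find the distribution of the $3$-Selmer rank.

\subsection{The main result}
\begin{mydef}
Write $w(E)$ for the root number of $E$, and $\mathscr{T}(w,d,H)$ for the set of positive integers $n<H$ with $w(E_{d,n})=w$. With dimensions taken over $\F_3$, set
\[
r_3(E_{d,n})=\begin{cases}
\dim\Sel^3E_{d,n}-1&\text{if $d$ is a square,}\\
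\dim\Sel^3E_{-27d,n}-1&\text{if $-27d$ is a square,}\\
\min\left(\dim\Sel^3E_{d,n},\,\dim\Sel^3E_{-27d,n}\right)&\text{otherwise.}
\end{cases}
\]
For an integer $r\ge0$, set
\[
\pi_r=3^{-r(r-1)/2}\prod_{i=0}^\infty\left(1-3^{-2i-1}\right)\prod_{i=1}^r\left(1-3^{-i}\right)^{-1}.
\]
\end{mydef}

This paper gives a new proof of the following result.

\begin{theorem}[{Koymans--Smith \cite[Theorem 1.5]{KS}}]
\label{thm:main}
Let $d$ be a nonzero integer, let $r\ge0$, and put $w=(-1)^r$. Then
\[
\lim_{H\to\infty}\frac{\#\{n\in\mathscr{T}(w,d,H):r_3(E_{d,n})=r\}}{\#\mathscr{T}(w,d,H)}=\pi_r.
\]
\end{theorem}

We use no result of \cite{KS}. Beyond standard facts on Galois cohomology, root numbers and the number of prime factors of an integer, the inputs are Cassels' theorem on his pairing, the $3$-parity theorem, and an effective Chebotarev density theorem for one field at a time. We do not recover the trilinear large sieve of \cite{KS}, which has its own interest.

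\subsection{Avoiding the trilinear large sieve}
For almost all $n$, the number $r_3(E_{d,n})$ is the corank of the Cassels--Tate pairing on a subspace $V$ of the large $\sqrt{-3}$-Selmer group. We must show that this pairing behaves like a random alternating form. The space $V$ can have dimension of order $L=\log\log H$, so each character sum needs to save a factor $\exp(O(L^2))$.

Let one prime factor $q$ of $n$ vary. A character of the pairing is then a function of the Frobenius of $q$ in a field ramified at the other prime factors. The discriminant of this field is too large for the Chebotarev density theorem. Applying Cauchy--Schwarz in two further prime factors $x$ and $y$ replaces it with a field of degree at most $108$ ramified only at a fixed set of primes, at two values of $x$ and at two values of $y$. The character dictates which $x$ and $y$ may be used, and the trilinear large sieve of \cite{KS} gives cancellation whatever the relative sizes of $q$, $x$ and $y$.

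We show that $x$ and $y$ may be taken far smaller than $q$. A nonzero Selmer element must satisfy $\gg L$ local conditions, while only $3^{O(L^{1/4})}$ candidates have their ramification confined to the smallest and the largest prime factors of $n$. So $V$ usually embeds in the coordinates given by the remaining prime factors, and every character of the pairing is detected by two of these. Taking $q$ among the largest prime factors, we can then apply the Chebotarev density theorem directly.

There are two further simplifications. We take $q$ inert in $\Q(\sqrt{-3d})$, so that the dependence of the pairing on $q$ is just the value of a cochain at the square of Frobenius. This replaces the theory of R\'edei symbols. Also, we only need an upper bound for the first moment, and may lose a factor $3^{O(L^{1/4})}$ in it. We can therefore discard every inconvenient local condition, and we need neither Tamagawa ratios nor a bilinear large sieve.

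\subsection{Relation to earlier work}
The overall plan is that of \cite{KS}. We take from that paper the reduction to the Cassels--Tate pairing, the comparison of twists differing at one prime, the repeated use of Cauchy--Schwarz on three primes, and the use of a commutator of inertia elements to produce oscillation. Our Proposition \ref{prop:vary} is a variant of \cite[Proposition 4.1]{KS}, and comparisons of this kind go back to Smith \cite{Smi16}. Grids, cocycles ramified at a single prime, and their reciprocity law are used as in \cite{Smi17,Smi22}. The idea of placing the variable primes on either side of a gap, so that the Chebotarev density theorem applies to the largest, comes from \cite{Smi17}. The treatment of the first moment by character sums goes back to Heath-Brown \cite{HB}. Our contribution is to show that the gap is available, and gives a strong enough error term, for the large Selmer groups of this family, together with the two simplifications above.

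Section \ref{sec:coc} collects what we need about cochains, and Section \ref{sec:sums} bounds the associated character sums. Section \ref{sec:twist} treats the algebra of the curves $E_{d,n}$. Theorem \ref{thm:main} is proved in Section \ref{sec:dist}.

\section{Cocycles and cup products}
\label{sec:coc}

\begin{notat}
Fix $d$, and put $K=\Q(\sqrt{-3},\sqrt d)$ and $G=\Gal(\overline\Q/\Q)$, with $\overline\Q\subset\mathbb{C}$. Fix a finite set of primes $S$ containing the divisors of $6d$ such that the ring of $S$-integers of $K$ is principal. Put $\zeta=\exp(2\pi i/3)$, and write $\ee(t)=\zeta^t$ for $t\in\F_3$.

The letter $D$ denotes a nonzero integer that is a square in $K$. Let $\varepsilon_D:G\to\{\pm1\}$ be the character of $\Q(\sqrt D)$, and let $M_D$ be $\F_3$ with $G$ acting by $\varepsilon_D$. All cochains are continuous, and $\partial$ is the coboundary. Cup products are formed from the multiplication $M_D\otimes M_{D'}\to M_{DD'}$. Since $3\nmid[K:\Q]$, restriction to $G_K$ is injective on the cohomology of $M_D$. The real place contributes nothing to this cohomology, and we ignore it.

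We identify $M_{-3}$ with $\mu_3$ using $\ee$. For $a\in\Q^\times$, let $\chi_a\in Z^1(G,M_{-3})$ be the Kummer cocycle of the real cube root of $a$. Then $\chi_{aa'}=\chi_a+\chi_{a'}$ as cocycles.

For each prime $p$, fix a decomposition group $G_p$ with inertia subgroup $I_p$. For $p\nmid 6d$, fix a Frobenius element $\Fr_p\in G_p$ and an element $\tau_p\in I_p$ with $\chi_p(\tau_p)=1$. We call such a $p$ \emph{$D$-split} if $\varepsilon_D(\Fr_p)=1$. A cochain on $G$ is \emph{unramified at $p$} if it factors through the Galois group of an extension unramified at $p$.
\end{notat}

We recall three standard facts. First, for $p\nmid6d$, a homomorphism $h:I_p\to\F_3$ is determined by $h(\tau_p)$ and satisfies
\begin{equation}
\label{eq:tame}
h(\Fr_p\tau_p\Fr_p^{-1})=p\,h(\tau_p).
\end{equation}
Second, a cocycle $\phi\in Z^1(G,M_D)$ satisfies
\begin{equation}
\label{eq:conj}
\phi(\nu\sigma)=\phi(\nu)+\phi(\sigma)\quad\text{and}\quad\phi(\sigma\nu\sigma^{-1})=\varepsilon_D(\sigma)\phi(\nu)\quad\text{for }\sigma\in G,\ \nu\in\ker\varepsilon_D.
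\end{equation}
In particular, $\phi$ factors through the quotient of $G$ by the normal subgroup $\ker(\phi|_{G_K})$, and it is unramified at $p\nmid6d$ if and only if $\phi(\tau_p)=0$. Third, for $k$ a finite extension of $\Q_p$, view the invariant map as an isomorphism $\inv_k:H^2(G_k,M_{-3})\to\F_3$. After one choice of sign common to all $k$, the Kummer class $\chi$ of $a\in k^\times$ and an unramified homomorphism $h:G_k\to\F_3$ satisfy
\begin{equation}
\label{eq:inv}
\inv_k(\chi\cup h)=\mathrm{ord}_k(a)\,h(\Fr_k);
\end{equation}
see \cite[XIV.1]{Ser79}. The local invariants of a global class sum to zero.

\subsection{Cocycles ramified at one prime}

\begin{lemma}
\label{lem:one}
If $p\nmid6d$ is not $(-3D)$-split, then every cocycle in $Z^1(G,M_D)$ is unramified at $p$. If $p\notin S$ is $(-3D)$-split, then there is $\phi_{D,p}\in Z^1(G,M_D)$, unramified outside $S\cup\{p\}$, with $\phi_{D,p}(\tau_p)=1$.
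\end{lemma}

\begin{proof}
By \eqref{eq:tame} and \eqref{eq:conj}, a cocycle can be ramified at $p$ only if $\varepsilon_D(\Fr_p)\equiv p\bmod3$. This says that $p$ is $(-3D)$-split.

Restriction and Kummer theory identify $H^1(G,M_D)$ with the $\varepsilon_{-3D}$-eigenspace of $K^\times/K^{\times3}$. Let $\varpi$ generate a prime $\mathfrak p$ above $p$ in the ring of $S$-integers. Then $\prod_{\sigma\in\Gal(K/\Q)}\sigma(\varpi)^{\varepsilon_{-3D}(\sigma)}$ lies in this eigenspace and is a unit outside $S\cup\{p\}$. If $p$ is $(-3D)$-split, its valuation at $\mathfrak p$ is the order of the decomposition group of $\mathfrak p$, which is $1$ or $2$. A multiple of a corresponding cocycle has the required properties.
\end{proof}

We fix such cocycles, depending only on $p$ and the square class of $D$, with $\phi_{-3,p}=\chi_p$.

\begin{lemma}
\label{lem:rec}
Let $p,\ell\notin S$ be distinct primes that are $(-3D)$-split and $D$-split, respectively. Then
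\[
\phi_{D,p}(\Fr_\ell)=\phi_{-3D,\ell}(\Fr_p)+\sum_{v\in S}\inv_v(\phi_{D,p}\cup\phi_{-3D,\ell}).
\]
\end{lemma}

\begin{proof}
We sum the invariants of $\phi_{D,p}\cup\phi_{-3D,\ell}$, which vanish outside $S\cup\{p,\ell\}$. On $G_p$, the first factor is the Kummer class of an element of valuation $1$ modulo $3$, and the second is an unramified homomorphism. So the invariant at $p$ is $\phi_{-3D,\ell}(\Fr_p)$ by \eqref{eq:inv}. By symmetry and anticommutativity, the invariant at $\ell$ is $-\phi_{D,p}(\Fr_\ell)$.
\end{proof}

\subsection{Trivializing cup products}
Call a cochain $g:G\to\F_3$ \emph{normalized} if $g(\tau_p)=0$ for every $p\nmid6d$ with $p\equiv1\bmod3$. The normalized cochains form a vector space.

\begin{lemma}
\label{lem:g}
Let $\phi_1,\dots,\phi_t\in Z^1(G,M_D)$ and $c_{ij}\in\F_3$, and suppose that $\Omega=\sum c_{ij}\,\phi_i\cup\phi_j\in Z^2(G,\F_3)$ is a coboundary. Let $N$ be the normal subgroup of $G$ consisting of the elements of $G_K$ killed by every $\phi_i$. Then there is a normalized $g$ with $\partial g=\Omega$, and every such $g$ has the following properties.
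\begin{enumerate}
\item[(1)] We have $g(\nu\sigma)=g(\sigma\nu)=g(\nu)+g(\sigma)$ for $\nu\in N$ and $\sigma\in G$. In particular, $g|_N$ is a homomorphism invariant under conjugation by $G$.
\item[(2)] The cochain $g$ factors through $\Gal(F/\Q)$ for a Galois field $F\supseteq K$ with $[F:K]$ dividing $3^{t+1}$. This field is unramified at each $p\nmid6d$ where all the $\phi_i$ are unramified.
\item[(3)] If $\varepsilon_D(\sigma)=-1$, then $\sigma^2\in N$, and $g((\nu\sigma)^2)=2g(\nu)+g(\sigma^2)$ for $\nu\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any $g$ satisfying $\partial g=\Omega$, so that
\begin{equation}
\label{eq:dg}
g(\sigma\sigma')=g(\sigma)+g(\sigma')-\sum c_{ij}\,\phi_i(\sigma)\varepsilon_D(\sigma)\phi_j(\sigma').
\end{equation}
This gives (1). Hence $\ker(g|_N)$ is normal in $G$, and $g$ factors through the Galois group of its fixed field $F$, whose degree is as stated. In particular $g(\tau_p)=0$ for all but finitely many $p$. We can therefore normalize $g$ by adding finitely many cubic Dirichlet characters of prime conductor.

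Now let $g$ be normalized, and let $p$ be as in (2), so $I_p\subseteq N$. By (1) and \eqref{eq:tame}, we have $(p-1)g(\tau_p)=0$. So $g(\tau_p)=0$ whether or not $p\equiv1\bmod3$, and $F$ is unramified at $p$.

For (3), we have $\sigma^2\in G_K$ and $\phi_i(\sigma^2)=\phi_i(\sigma)-\phi_i(\sigma)=0$. The formula follows from (1) on writing $(\nu\sigma)^2=\nu\cdot\sigma\nu\sigma^{-1}\cdot\sigma^2$.
\end{proof}

\section{Character sums over separated primes}
\label{sec:sums}

\begin{notat}
From now on $H$ is large in terms of $d$, and implied constants depend only on $d$ and $S$. We write $\E$ and $\PP$ for averages and probabilities with respect to the uniform measure on a finite set. Put
\[
L=\log\log H,\qquad\lambda=L^{1/4},\qquad z=\exp(\exp\lambda),\qquad\eta=\exp(-L^3),
\]
and $t_i=z(1+L^{-2})^i$ for $i\ge0$. A \emph{cell} $X$ is the set of primes in some interval $(t_i,t_{i+1}]$ with a given Frobenius in $\Gal(K/\Q)$, which we call the \emph{type} of $X$. The \emph{level} of $X$ is $\lev X=\log\log t_i\ge\lambda$. A cell is $D$-split if its primes are.

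A prime $p$ is \emph{far below} $X$ if $\log\log p\le\lev X-\lambda+1$. This holds for all primes in a cell of level at most $\lev X-\lambda$. If $\lev X\ge2\lambda$, it also holds for all $p\le z$.
\end{notat}

\subsection{The Chebotarev density theorem}
We use the following form of the theorem, which is \cite[Theorem 1.1]{TZ} for fields of bounded degree. There are absolute constants $c_1,c_2>0$ such that, if $F\neq\Q$ is Galois of degree at most $108$ and absolute discriminant $\Delta$, if $C$ is a conjugacy class of $\Gal(F/\Q)$, and if $t\ge\Delta^{c_1}$, then the number of unramified primes $p\le t$ with Frobenius in $C$ is
\begin{equation}
\label{eq:cheb}
\frac{|C|}{[F:\Q]}\left(\Li(t)-\theta\,\Li(t^{\beta_1})\right)\left(1+O\left(e^{-c_2\log t/\log\Delta}+e^{-c_2\sqrt{\log t}}\right)\right).
\end{equation}
Here $|\theta|\le1$, and $\beta_1<1$ is a simple real zero of $\zeta_F$ unless $\theta=0$. By a theorem of Stark \cite[Theorem 3]{Stark}, such a zero is also a zero of the zeta function of a subfield of $F$ of degree at most $2$.

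\begin{lemma}
\label{lem:cheb}
Every cell $X$ has $|X|\ge\eta^{-4}$. Let $F\supseteq K$ be Galois over $\Q$ with $[F:K]$ dividing $27$. Suppose that at most $L$ primes outside $S$ ramify in $F$, all far below $X$. If $h$ is a class function on $\Gal(F/\Q)$ with $|h|\le1$, then
\[
\E_{p\in X}\,h(\Fr_p)=\E_\sigma\,h(\sigma)+O(\eta^4),
\]
where $\sigma$ ranges over the elements of $\Gal(F/\Q)$ that restrict to the type of $X$.
\end{lemma}

\begin{proof}
As $[F:K]$ is odd, every quadratic subfield of $F$ lies in $K$, so $1-\beta_1\gg1$. As the degree of $F$ is bounded, $\log\Delta$ is at most a constant times the sum of $\log p$ over the ramified primes \cite[Proposition 6]{Ser81}. So $\log\Delta\ll Le^{-\lambda}\log t$ for either endpoint $t$ of the interval defining $X$. At these endpoints, \eqref{eq:cheb} equals $|C|\,\Li(t)/[F:\Q]$ with relative error $O(\exp(-ce^{\lambda/2}))$ for some constant $c>0$. Subtracting the two counts multiplies the relative error by $O(L^2)$, which leaves it far smaller than $\eta^4$. The case $F=K$ gives the bound on $|X|$.
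\end{proof}

\begin{corollary}
\label{cor:third}
Let $X$ be a $D$-split cell, and suppose that $\alpha\in Z^1(G,M_D)$ is not a coboundary. If $\alpha$ ramifies at no more than $L$ primes outside $S$, all far below $X$, then
\[
\PP_{p\in X}\big(\alpha(\Fr_p)=0\big)=\tfrac13+O(\eta^4).
\]
\end{corollary}

\begin{proof}
The kernel of $\alpha|_{G_K}$ cuts out a cubic extension $F$ of $K$ that is Galois over $\Q$. By \eqref{eq:conj}, $\alpha$ is equidistributed on each coset of $\Gal(F/K)$, and its zero set in $\ker\varepsilon_D$ is stable under conjugation. Apply Lemma \ref{lem:cheb} to the indicator function of this set.
\end{proof}

\subsection{Applying Cauchy--Schwarz}
In the next two propositions, the $a_i$ are arbitrary complex functions bounded by $1$.

\begin{proposition}
\label{prop:two}
Let $X$ be a $(-3D)$-split cell and $Y$ a $D$-split cell, with $|\lev X-\lev Y|\ge\lambda$. Then, for either sign,
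\[
\E_{p\in X,\,\ell\in Y}\ a_1(p)\,a_2(\ell)\,\ee\big(\pm\phi_{D,p}(\Fr_\ell)\big)\ll\eta.
\]
\end{proposition}

\begin{proof}
Suppose first that $Y$ has the higher level. By Cauchy--Schwarz, the squared modulus of the average is at most
\[
\E_\ell\sum_{s=\pm1}\Big|\E_p\,a_1(p)\,\ee\big(s\,\phi_{D,p}(\Fr_\ell)\big)\Big|^2\le\E_{p,p'}\Big|3\,\PP_\ell\big((\phi_{D,p}-\phi_{D,p'})(\Fr_\ell)=0\big)-1\Big|.
\]
The terms with $p=p'$ contribute $2/|X|$. For $p\ne p'$, the cocycle $\phi_{D,p}-\phi_{D,p'}$ is ramified at $p$, so it is not a coboundary, and the term is $O(\eta^4)$ by Corollary \ref{cor:third}.

If $X$ has the higher level, divide $Y$ into $O(1)$ parts according to the image of $\phi_{-3D,\ell}$ in $\prod_{v\in S}H^1(G_v,M_{-3D})$. For $\ell$ in a given part, Lemma \ref{lem:rec} shows that $\phi_{D,p}(\Fr_\ell)-\phi_{-3D,\ell}(\Fr_p)$ depends only on $p$. Absorb this difference into $a_1$ and the indicator function of the part into $a_2$, and apply the first case to $(-3D,Y,X)$.
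\end{proof}

\begin{proposition}
\label{prop:three}
Let $X_0$ be a cell that is not $D$-split, and let $X,Y$ be distinct $(-3D)$-split cells of level at most $\lev X_0-\lambda$. Let $c\ne c'$ be elements of $\F_3$. Suppose that, for each $(x,y)$ in a subset $Z$ of $X\times Y$, we have a normalized cochain $g_{xy}$ with
\begin{equation}
\label{eq:shape}
\partial g_{xy}=c\,\phi_{D,x}\cup\phi_{D,y}+c'\,\phi_{D,y}\cup\phi_{D,x}+A_x+A'_y,
\end{equation}
where $A_x$ depends only on $x$ and $A'_y$ only on $y$. If $a_3$ is supported on $Z$, then
\[
\E_{q\in X_0,\,x\in X,\,y\in Y}\ a_1(q,x)\,a_2(q,y)\,a_3(x,y)\,\ee\big(g_{xy}(\Fr_q^2)\big)\ll\eta.
\]
\end{proposition}

\begin{proof}
Put $\Phi_q(x,y)=a_3(x,y)\,\ee(g_{xy}(\Fr_q^2))$, read as zero outside $Z$. For each $q$, two applications of Cauchy--Schwarz give
\[
\big|\E_{x,y}\,a_1(q,x)a_2(q,y)\Phi_q(x,y)\big|^4\le\E_{x,x',y,y'}\,\Phi_q(x,y)\overline{\Phi_q(x',y)\Phi_q(x,y')}\Phi_q(x',y').
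\]
We average over $q$ and use convexity. The quadruples with $x=x'$ or $y=y'$ contribute $O(\eta^4)$. It thus suffices to show that
\begin{equation}
\label{eq:goal}
\E_{q\in X_0}\,\ee\big(g(\Fr_q^2)\big)\ll\eta^4,\quad\text{where }g=g_{xy}-g_{x'y}-g_{xy'}+g_{x'y'},
\end{equation}
whenever $x\ne x'$, $y\neq y'$ and all four pairs lie in $Z$.

The cochain $g$ is normalized, and
\[
\partial g=c\,\alpha\cup\beta+c'\,\beta\cup\alpha\quad\text{with}\quad\alpha=\phi_{D,x}-\phi_{D,x'},\quad\beta=\phi_{D,y}-\phi_{D,y'}.
\]
Apply Lemma \ref{lem:g} to the two cocycles $\alpha,\beta$. The resulting field $F$ has $[F:K]$ dividing $27$ and is unramified outside $S\cup\{x,x',y,y'\}$. Define $h(\sigma)=\ee(g(\sigma^2))$ if $\varepsilon_D(\sigma)=-1$, and $h(\sigma)=0$ otherwise. By parts (1) and (3) of that lemma, $h$ is a class function on $\Gal(F/\Q)$ with
\[
h(\nu\sigma)=\ee(2g(\nu))\,h(\sigma)\quad\text{for }\nu\in N.
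\]
Take $\nu=\tau_x\tau_y\tau_x^{-1}\tau_y^{-1}$, which lies in $N$ because $\tau_x,\tau_y\in G_K$. The pair $(\alpha,\beta)$ takes the value $(1,0)$ at $\tau_x$ and $(0,1)$ at $\tau_y$, so \eqref{eq:dg} gives
\[
g(\nu)=g(\tau_x\tau_y)-g(\tau_y\tau_x)=c'-c\ne0.
\]
Hence $h$ has mean zero on every coset of $\Gal(F/K)$, and \eqref{eq:goal} follows from Lemma \ref{lem:cheb}.
\end{proof}

\section{Cubic twist families}
\label{sec:twist}
In this section $n$ is a positive integer and $D\in\{d,-27d\}$. Note that $M_{-27d}=M_{-3d}$. We put
\[
\xi_n=\chi_{4Dn^2}=\chi_{4d}-\chi_n,
\]
which is the same cocycle for both values of $D$.

\subsection{\texorpdfstring{Galois structure of the $3$-torsion}{Galois structure of the 3-torsion}}
Let $[\zeta]$ be the automorphism $(x,y)\mapsto(\zeta x,y)$ of $E_{D,n}$. The $3$-division polynomial is $3x(x^3+4Dn^2)$, so
\[
Q=\left(-\sqrt[3]{4Dn^2},\ n\sqrt{-3D}\right)\quad\text{and}\quad P=[\zeta]Q-Q
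\]
are points of order $3$. Here the cube root is real and $\sqrt{-3D}$ is fixed. Since $(\zeta-1)^2=-3\zeta$, the point $P$ is fixed by $[\zeta]$, so it equals $(0,\pm n\sqrt D)$. For $\sigma\in G$, it follows that
\begin{equation}
\label{eq:action}
\sigma P=\varepsilon_D(\sigma)P\quad\text{and}\quad\sigma Q=\varepsilon_{-3D}(\sigma)\big(Q+\xi_n(\sigma)P\big).
\end{equation}
We use $P$ to identify the kernel of $\sqrt{-3}$ with $M_D$. By \eqref{eq:action}, given $1$-cochains $f$ in $M_D$ and $\phi$ in $M_{-3D}$,
\begin{equation}
\label{eq:lift}
fP+\phi Q\text{ is a cocycle}\iff\partial\phi=0\ \text{ and }\ \partial f=-\xi_n\cup\phi.
\end{equation}
If $u$ is the real cube root of $n'/n$, then $(x,y)\mapsto(u^2x,u^3y)$ is an isomorphism $E_{D,n}\to E_{D,n'}$ over $\Q(u)$ that respects the bases $P,Q$.

\subsection{Local conditions}
The group $\Seli E_{D,n}$ consists of the classes in $H^1(G,M_D)$ that restrict at every $v$ into
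\[
W_v(D,n)=\ker\big(H^1(G_v,M_D)\to H^1(G_v,E_{D,n})\big).
\]
For $v\nmid6dn$, this is the group of unramified classes, and the Kummer image of $E_{D,n}(\Q_v)$ in $H^1(G_v,E_{D,n}[3])$ is also unramified. Over any finite extension of $\Q_v$, the local conditions for an isogeny and for its dual annihilate each other under the perfect pairing of local Tate duality; see \cite[Chapter I]{Milne}.

\begin{lemma}
\label{lem:local}
Suppose $p\nmid6d$ divides $n$ exactly once. The codimension of $W_p(D,n)$ in $H^1(G_p,M_D)$ is $1$ if $p$ is $D$-split and $0$ otherwise. In the first case, every cocycle $\phi$ with class in $W_p(D,n)$ satisfies
\begin{equation}
\label{eq:local}
\phi(\Fr_p)+\phi(\tau_p)\,\xi_n(\Fr_p)=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $h_D=\dim H^0(G_p,M_D)$, so $\dim H^1(G_p,M_D)=h_D+h_{-3D}$. If $h_{-3D}=1$, then \eqref{eq:action} gives $\sigma Q-Q=\xi_n(\sigma)P$ on $G_p$. So $W_p(D,n)$ contains the class of $\xi_n$, which is nonzero because $\xi_n(\tau_p)=-1$. Thus $\dim W_p(D,n)\ge h_{-3D}$ for both values of $D$. The two spaces annihilate each other, so equality holds. Hence $W_p(D,n)$ is either zero or spanned by $\xi_n$. If $p$ is $D$-split, there are no nonzero coboundaries on $G_p$, and \eqref{eq:local} follows.
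\end{proof}

\begin{lemma}
\label{lem:cup}
If $\phi,\psi$ represent elements of $\Seli E_{-27d,n}$, then $\phi\cup\psi$ is a coboundary.
\end{lemma}

\begin{proof}
Over $K$, the map $(x,y)\mapsto(-3x,\sqrt{-27}\,y)$ is an isomorphism $E_{d,n}\to E_{-27d,n}$ taking $P$ to $\pm P$. So, over each completion of $K$, the two local conditions coincide, and each annihilates itself. The class of $\phi\cup\psi$ in $H^2(G_K,\F_3)\cong\mathrm{Br}(K)[3]$ is therefore everywhere locally trivial, hence zero. Restriction to $G_K$ is injective, so we are done.
\end{proof}

\subsection{Variation of the Cassels--Tate pairing}
Let $\phi,\psi$ represent elements of $\Seli E_{-27d,n}$, and take $P,Q$ on $E_{d,n}$. There is a cochain $f$ on $G$ such that $fP+\phi Q$ is a cocycle \cite[Lemma 1.1]{vBF}. For each $v$, the Selmer condition provides a cochain $f_v$ on $G_v$ such that $f_vP+\phi Q$ is a cocycle with class in the Kummer image of $E_{d,n}(\Q_v)$. Up to an irrelevant sign, the Cassels--Tate pairing is
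\[
\CTP_n(\phi,\psi)=\sum_v\inv_v\big((f-f_v)\cup\psi\big)\in\F_3.
\]
It is independent of all choices, including that of the decomposition groups. By Cassels' theorem, it is alternating, and we have an exact sequence
\begin{equation}
\label{eq:cassels}
\Seli E_{d,n}\to\Sel^3E_{d,n}\to\ker\CTP_n\to0.
\end{equation}
See \cite{Cassels}, or \cite[Introduction and Definition 1.2]{vBF} for this formulation.

\begin{mydef}
A prime $q\nmid6d$ is \emph{special} if it is inert in each of the fields $\Q(\sqrt d)$ and $\Q(\sqrt{-3d})$ that differs from $\Q$. This singles out one Frobenius element of $\Gal(K/\Q)$. For a positive integer $m$ and a special prime $q\nmid m$, let $V(m,q)$ be the group of classes in $\Seli E_{-27d,mq}$ that are unramified at $q$.
\end{mydef}

For the rest of this section, we assume that $-3d$ is not a square.

\begin{lemma}
\label{lem:r3}
Let $n=mq$ as above. If $\Seli E_{d,n}=0$, then $r_3(E_{d,n})$ is the corank of the restriction of $\CTP_n$ to $V(m,q)$.
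\end{lemma}

\begin{proof}
By \eqref{eq:cassels}, we have $\Sel^3E_{d,n}\cong\ker\CTP_n$. If $d$ is not a square, then $V(m,q)=\Seli E_{-27d,n}$ by Lemma \ref{lem:one}. This group injects into $\Sel^3E_{-27d,n}$ since $H^0(G,M_d)=0$, so the minimum defining $r_3$ is attained by $E_{d,n}$.

If $d$ is a square, then \eqref{eq:action} gives $\sigma Q-Q=\xi_n(\sigma)P$ on $E_{-27d,n}$. So $\xi_n$ is the Kummer image of a rational point of $E_{d,n}$, and it lies in $\ker\CTP_n$. It is ramified at $q$, so $\Seli E_{-27d,n}=V(m,q)\oplus\langle\xi_n\rangle$. The corank on $V(m,q)$ is then $\dim\Sel^3E_{d,n}-1$.
\end{proof}

\begin{proposition}
\label{prop:vary}
Let $q,q'\nmid m$ be special primes such that $q/q'$ is a cube in $\Q_v$ for every $v\mid6dm$. Then $V(m,q)=V(m,q')$. If $\phi,\psi$ represent elements of this group, and if $g$ is normalized with $\partial g=\phi\cup\psi$, then
\[
\CTP_{mq}(\phi,\psi)-\CTP_{mq'}(\phi,\psi)=g(\Fr_q^2)-g(\Fr_{q'}^2).
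\]
\end{proposition}

\begin{proof}
We may assume $q\ne q'$. Put $\kappa=\chi_{q/q'}=\xi_{mq'}-\xi_{mq}$. The three cube roots of $q/q'$ are conjugate, so for $v\mid6dm$ we may take $G_v$ to fix the real one. Then $\kappa$ vanishes on $G_v$, and our isomorphisms $E_{D,mq}\to E_{D,mq'}$ are $G_v$-equivariant. In particular, the local conditions for $mq$ and $mq'$ agree at such $v$.

Since $\Fr_q$ acts on $M_{-3d}$ by $-1$, an unramified class at $q$ is locally trivial. So $V(m,q)$ consists of the classes that satisfy the local conditions at all $v\mid6dm$ and are unramified elsewhere. The same holds for $q'$, giving the first claim. By Lemma \ref{lem:g}, $g$ is also unramified outside $6dm$.

Choose $f,f_v$ to compute $\CTP_{mq}(\phi,\psi)$ and $f',f'_v$ to compute $\CTP_{mq'}(\phi,\psi)$, with $f_v=f'_v$ for $v\mid6dm$. By \eqref{eq:lift}, both $f-f'$ and $f_v-f'_v$ have coboundary $\kappa\cup\phi$. Since $\partial(\kappa\cup g)=-\kappa\cup\phi\cup\psi$, the cochains
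\[
\Theta=(f-f')\cup\psi+\kappa\cup g\quad\text{and}\quad\Theta_v=(f_v-f'_v)\cup\psi+\kappa\cup g
\]
are $2$-cocycles with values in $M_{-3}$, on $G$ and $G_v$ respectively. The invariants of $\Theta$ sum to zero, so
\[
\CTP_{mq}(\phi,\psi)-\CTP_{mq'}(\phi,\psi)=\sum_v\inv_v(\Theta-\Theta_v)=-\sum_v\inv_v\Theta_v.
\]
For $v\mid6dm$, we have $\Theta_v=0$. For $v\nmid6dmqq'$, the cocycle $\Theta_v$ is inflated from $G_v/I_v\cong\widehat\Z$, so it has invariant zero.

At $q$, we restrict to the unramified quadratic extension of $\Q_q$, which doubles the invariant. Its Galois group is topologically generated by $I_q$ and $\Fr_q^2$. By Lemma \ref{lem:g}, $\phi$ and $\psi$ vanish on this group and $g$ restricts to an unramified homomorphism. So \eqref{eq:inv} gives $2\,\inv_q\Theta_q=g(\Fr_q^2)$. In the same way, $2\,\inv_{q'}\Theta_{q'}=-g(\Fr_{q'}^2)$. Since $2=-1$ in $\F_3$, the result follows.
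\end{proof}

\section{\texorpdfstring{The distribution of $3$-Selmer groups}{The distribution of 3-Selmer groups}}
\label{sec:dist}

\subsection{Reduction to grids}

\begin{mydef}
Let $b$ be a positive integer with no prime factor above $z$, and let $X_0,\dots,X_k$ be distinct cells. The associated \emph{grid} is
\[
\mathcal X=\{b\,p_0p_1\cdots p_k:p_i\in X_i\},
\]
which we identify with $\prod_iX_i$. As sets of integers, two grids are equal or disjoint. Let $s_D$ be the number of $i\ge1$ such that $X_i$ is $D$-split. We call $\mathcal X$ \emph{good} if it is contained in $[1,H)$ and its cells are numbered so that the following hold.
\begin{enumerate}
\item[(G1)] The integer $b$ has at most $6\lambda$ distinct prime factors, and each interval of length $\lambda$ contains the levels of at most $18\lambda$ of the cells.
\item[(G2)] The primes in $X_0$ are special, and $\lev X_0\ge L-\lambda$.
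\item[(G3)] We have $\min(s_d,s_{-3d})\ge L/3$ and $|s_d-s_{-3d}|\ge L^{1/3}$.
\end{enumerate}
By (G1), a good grid has $k\ll L$.
\end{mydef}

\begin{lemma}
\label{lem:grids}
All but $o(H)$ positive integers $n<H$ lie in a good grid.
\end{lemma}

\begin{proof}
The number of $n<H$ divisible by a product of primes $pp'$ with $z<p\le p'\le2p$ is $\ll H\sum_{p>z}1/(p\log p)=o(H)$. Every other $n$ with a prime factor above $z$ lies in a grid.

Divide the primes below $H$ into the set of $p\le z$ and at most $L$ sets of the form $i\lambda<\log\log p\le(i+1)\lambda$. By Mertens' theorem, each set has reciprocal sum at most $2\lambda$. With $j=\lceil6\lambda\rceil$, the number of $n<H$ with $j$ distinct prime factors in a given set is at most $H(2\lambda)^j/j!\le H(e/3)^j=o(H/L)$. The cells with level in an interval of length $\lambda$ meet at most three of the sets, so (G1) holds for almost all $n$. The members of the grid of such an $n$ are at most $n(1+L^{-2})^{O(L)}$, and this is less than $H$ for all but $O(H/L)$ values of $n$.

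Given a set of primes below $H$ with reciprocal sum $A$, the Tur\'an--Kubilius inequality \cite[III.3]{Ten} states that the number of them dividing $n<H$ differs from $A$ by $O(\sqrt A)$ in root mean square. The special primes with $L-\lambda+1<\log\log p<L$ have $A\gg\lambda$, which gives (G2) for almost all $n$. The $D$-split primes have $A\ge L/2+O(1)$. Together with (G1), this gives the first part of (G3).

Finally, let $\delta(n)$ be the number of $d$-split primes dividing $n$ minus the number of $(-3d)$-split ones. For $p\nmid6d$, we have $|\delta(p)|=1$ if $p\equiv2\bmod3$, and $\delta(p)=0$ otherwise. By the Erd\H{o}s--Kac theorem \cite{EK}, the distribution of $(\delta(n)-\sum_{p<H}\delta(p)/p)/\sqrt{L/2}$ tends to the standard Gaussian. Hence $|\delta(n)|\ge2L^{1/3}$ for almost all $n$. Since $s_d-s_{-3d}=\delta(n)+O(\lambda)$ by (G1), this gives the rest of (G3).
\end{proof}

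\begin{theorem}
\label{thm:grid}
Fix $r\ge0$. As $H\to\infty$, uniformly over good grids $\mathcal X$, we have
\[
\PP_{n\in\mathcal X}\big(r_3(E_{d,n})=r\big)=\pi_r\cdot\PP_{n\in\mathcal X}\big(r_3(E_{d,n})\equiv r\bmod2\big)+o(1).
\]
\end{theorem}

\begin{proof}[Proof that Theorem \ref{thm:grid} implies Theorem \ref{thm:main}]
For an elliptic curve $E/\Q$, the $3$-parity theorem \cite[Theorem 1.4]{DD} states that the $3^\infty$-Selmer corank is even exactly when $w(E)=1$. Since the Cassels--Tate pairing is alternating, this corank has the parity of $\dim\Sel^3E-\dim E(\Q)[3]$. By \eqref{eq:action}, $\dim E_{d,n}(\Q)[3]$ is $1$ if $d$ is a square, and $0$ if neither $d$ nor $-3d$ is a square. Root numbers are invariant under isogeny, so $w(E_{d,n})=(-1)^{r_3(E_{d,n})}$ in all cases. Summing over good grids with Lemma \ref{lem:grids} now gives
\[
\#\{n\in\mathscr T(w,d,H):r_3(E_{d,n})=r\}=\pi_r\cdot\#\mathscr T(w,d,H)+o(H).
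\]
It remains to see that $\#\mathscr T(w,d,H)\gg H$. Each root number is known to have density $1/2$ \cite{ABS}, but a direct argument suffices. For $p\nmid6d$, the local root number of $E_{d,n}$ is $1$ if $3\mid\mathrm{ord}_p(n)$ and $\big(\frac{-3}{p}\big)$ otherwise \cite[Proposition 2]{Roh}. Fix a prime $\ell\equiv-1\bmod18d$. It is a cube in $\Q_p$ for all $p\mid6d$, so $w(E_{d,\ell n})=-w(E_{d,n})$ whenever $\ell\nmid n$. There are $\gg H$ disjoint pairs $\{n,\ell n\}$ of this kind below $H$.
\end{proof}

We now fix a good grid $\mathcal X$, and take all probabilities over $n\in\mathcal X$. Since $E_{729d,n}\cong E_{d,n}$, replacing $d$ by $-27d$ changes neither $r_3$ nor the set of good grids, and it interchanges $s_d$ and $s_{-3d}$. So we may assume that
\begin{equation}
\label{eq:wlog}
s_d-s_{-3d}\ge L^{1/3}.
\end{equation}
Then $-3d$ is not a square, as otherwise $s_{-3d}=k\ge s_d$. We write each $n\in\mathcal X$ as $n=mq$, with $q=p_0$ and $m=b\,p_1\cdots p_k$.

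\subsection{The first moment}
Let $T$ consist of $S$ and the primes dividing $b$. For $D\in\{d,-27d\}$, choose a space of cocycles $\mathcal Z_D$ mapping isomorphically onto the classes in $H^1(G,M_D)$ unramified outside $T$. There are finitely many classes unramified outside $S$, and each further prime adds at most one dimension, so $\dim\mathcal Z_D\ll\lambda$.

Let $\mathcal M_D$ be the space of tuples $\mu=(\psi,\mu_1,\dots,\mu_k)\in\mathcal Z_D\oplus\F_3^k$ such that $\mu_i=0$ unless $X_i$ is $(-3D)$-split. It does not depend on $n$, and its dimension is $s_{-3D}+O(\lambda)$. By Lemma \ref{lem:one}, the map
\[
\mu\mapsto\mu[m]=\psi+\sum_{i=1}^k\mu_i\,\phi_{D,p_i}
\]
identifies $\mathcal M_D$ with the classes unramified outside $T\cup\{p_1,\dots,p_k\}$. Terms with $\mu_i=0$ are omitted from such sums.

\begin{proposition}
\label{prop:first}
For every nonzero $\mu\in\mathcal M_D$, we have
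\[
\PP\big(\mu[m]\in\Seli E_{D,n}\big)\le3^{-s_D+O(\lambda)}.
\]
\end{proposition}

\begin{proof}
Suppose first that every $\mu_i$ is zero, so $\mu[m]=\psi$ is a fixed cocycle that is not a coboundary. By \eqref{eq:local}, we need $\psi(\Fr_{p_j})=0$ for each $D$-split cell $X_j$ with $j\ge1$ and level at least $2\lambda$. By (G1), there are $s_D-O(\lambda)$ such cells. These events are independent, and each has probability $1/3+O(\eta^4)$ by Corollary \ref{cor:third}. The bound follows.

Now suppose that $\mu_i\ne0$ for some $i$, which we fix. Let $J$ be the set of $j$ such that $X_j$ is $D$-split and its level differs by at least $\lambda$ from both $\lev X_0$ and $\lev X_i$. Then $0,i\notin J$, and $|J|=s_D-O(\lambda)$ by (G1). For $j\in J$, condition \eqref{eq:local} at $p_j$ is the vanishing of
\[
\Lambda_j=(\psi+\mu_j\xi_b)(\Fr_{p_j})+\sum_{h=1}^k\mu_h\,\phi_{D,p_h}(\Fr_{p_j})-\mu_j\sum_{h=0}^k\chi_{p_h}(\Fr_{p_j}).
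\]
So the probability in question is at most
\[
3^{-|J|}\sum_{\gamma\in\F_3^J}\E_n\,\ee\Big(\sum_{j\in J}\gamma_j\Lambda_j\Big).
\]
Given $\gamma\ne0$, pick $j$ with $\gamma_j\ne0$. There are two cases.
\begin{itemize}
\item If $\mu_j=0$, the only term of the phase that involves both $p_i$ and $p_j$ is $\gamma_j\mu_i\,\phi_{D,p_i}(\Fr_{p_j})$. Fix the other primes and apply Proposition \ref{prop:two} to $(D,X_i,X_j)$.
\item If $\mu_j\ne0$, then $X_j$ is both $D$-split and $(-3D)$-split, hence $(-3)$-split. The only term that involves both $p_0$ and $p_j$ is $-\gamma_j\mu_j\,\chi_{p_0}(\Fr_{p_j})$. Fix the other primes and apply Proposition \ref{prop:two} to $(-3,X_0,X_j)$.
\end{itemize}
In both cases the average over $n$ is $O(\eta)$. The probability is therefore at most $3^{-|J|}+O(\eta)$, and this suffices since $|J|\ll L$.
\end{proof}

\begin{mydef}
Let $U(n)$ be the space of $\mu\in\mathcal M_{-27d}$ with $\mu[m]\in\Seli E_{-27d,n}$. The map $\mu\mapsto\mu[m]$ identifies it with $V(m,q)$, and we let $B_n$ be the alternating form on $U(n)$ induced by $\CTP_n$.

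Call an index $i\ge1$ \emph{low} if $\lev X_i\le L-2\lambda$. Call a subspace of $\mathcal M_{-27d}$ \emph{visible} if each of its nonzero elements $\mu$ has $\mu_i\ne0$ for some low $i$.
\end{mydef}

\begin{corollary}
\label{cor:first}
We have $\dim U(n)\ge L^{1/3}-O(\lambda)$ for all $n\in\mathcal X$. With probability $1-o(1)$, the space $U(n)$ is visible and $r_3(E_{d,n})$ is the corank of $B_n$.
\end{corollary}

\begin{proof}
The space $\mathcal M_{-27d}$ has dimension at least $s_d$. By Lemma \ref{lem:local}, $U(n)$ is cut out by $s_{-3d}$ linear conditions at $p_1,\dots,p_k$ and $O(\lambda)$ conditions at $T\cup\{q\}$. The first claim follows from \eqref{eq:wlog}.

By Lemma \ref{lem:one}, every element of $\Seli E_{d,n}$ is unramified at $q$, and so comes from $\mathcal M_d$. By Proposition \ref{prop:first} and \eqref{eq:wlog}, this group is nonzero with probability at most $3^{s_{-3d}-s_d+O(\lambda)}=o(1)$. When it is zero, Lemma \ref{lem:r3} gives the claim about $r_3$.

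By (G1), only $O(\lambda)$ indices fail to be low. So only $3^{O(\lambda)}$ elements of $\mathcal M_{-27d}$ vanish at all low indices. By Proposition \ref{prop:first} and (G3), the probability that $U(n)$ contains a nonzero one is at most $3^{-L/3+O(\lambda)}=o(1)$.
\end{proof}

\subsection{Equidistribution of the pairing}
For each prime $\ell$, fix a homomorphism $\theta_\ell:\Z_\ell^\times\to\F_3$ whose kernel is the group of cubes. For $n\in\mathcal X$, put
\[
\rho(n)=\Big(\big(\theta_\ell(q)\big)_{\ell\in T},\ \big(\theta_{p_i}(q)\big)_{1\le i\le k}\Big)\in\F_3^T\oplus\F_3^k.
\]
We partition $\mathcal X$ into the sets $\mathcal C(\rho,U)=\{n:\rho(n)=\rho,\ U(n)=U\}$.

\begin{proposition}
\label{prop:equi}
Let $\mathcal C=\mathcal C(\rho,U)$, where $U$ is visible of dimension $t$. For every alternating form $B$ on $U$, we have
\[
\PP\big(n\in\mathcal C\text{ and }B_n=B\big)=3^{-t(t-1)/2}\cdot\PP(n\in\mathcal C)+O(\eta).
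\]
\end{proposition}

\begin{proof}
View alternating forms as linear forms on $\wedge^2U$. By orthogonality of characters, it suffices to prove that
\begin{equation}
\label{eq:test}
\E_n\,\mathbf 1_{\mathcal C}(n)\,\ee\big(B_n(\omega)\big)\ll\eta
\end{equation}
for each nonzero $\omega\in\wedge^2U$. Write $\omega=\sum_h\mu^h\wedge\nu^h$ with $\mu^h,\nu^h\in U$. Projection to the low coordinates is injective on $U$, hence on $\wedge^2U$. So there are low indices $i\ne j$ for which
\[
c=\sum_h\mu^h_i\nu^h_j\quad\text{and}\quad c'=\sum_h\mu^h_j\nu^h_i
\]
are distinct. The $i$th and $j$th coordinates are then not identically zero on $U$, so $X_i$ and $X_j$ are $d$-split. Fix all the primes other than $q=p_0$, $x=p_i$ and $y=p_j$. We will prove \eqref{eq:test} for the average over these three.

Let $Z$ be the set of $(x,y)\in X_i\times X_j$ such that $mq\in\mathcal C$ for some $q\in X_0$, and choose one such prime $q_{xy}$ for each pair in $Z$. If $(x,y)\in Z$ and $\rho(mq)=\rho$, then $q/q_{xy}$ is a cube at every $v\mid6dm$, so $U(mq)=U$ by Proposition \ref{prop:vary}. Each coordinate of $\rho(mq)$ involves at most one of $x$ and $y$. Therefore
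\[
\mathbf 1_{\mathcal C}(mq)=a_1(q,x)\,a_2(q,y)\,\mathbf 1_Z(x,y)
\]
for some indicator functions $a_1$ and $a_2$.

For $(x,y)\in Z$, Lemmas \ref{lem:cup} and \ref{lem:g} give a normalized cochain with coboundary $\mu^h[m]\cup\nu^h[m]$ for each $h$. Let $g_{xy}$ be their sum. By Proposition \ref{prop:vary}, whenever $mq\in\mathcal C$ we have
\[
B_{mq}(\omega)=g_{xy}(\Fr_q^2)+\Big(B_{mq_{xy}}(\omega)-g_{xy}\big(\Fr_{q_{xy}}^2\big)\Big),
\]
and the term in brackets depends only on $(x,y)$. So our average has the form considered in Proposition \ref{prop:three}.

We check the hypotheses of that proposition with $D=-27d$. For $\mu\in U$, the cocycle $\mu[m]$ is the sum of $\mu_i\phi_{D,x}+\mu_j\phi_{D,y}$ and a fixed cocycle. Expanding the cup products shows that $\partial g_{xy}$ has the shape \eqref{eq:shape}, with $c$ and $c'$ as above. By (G2), the cell $X_0$ is not $D$-split, and its level exceeds those of $X_i$ and $X_j$ by at least $\lambda$. Proposition \ref{prop:three} now gives \eqref{eq:test}.
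\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
Let $\pi_r(t)$ be the proportion of alternating forms on $\F_3^t$ with corank $r$. It is zero unless $t-r$ is even. Of the alternating forms on $\F_3^{2s}$, a proportion $\prod_{i=0}^{s-1}(1-3^{-2i-1})$ are nondegenerate. For $t=r+2s$, choosing first the kernel and then a nondegenerate form on the quotient gives
\[
\pi_r(t)=\Big(\prod_{i=1}^r\frac{3^{2s+i}-1}{3^i-1}\Big)\cdot3^{-2sr-r(r-1)/2}\cdot\prod_{i=0}^{s-1}\left(1-3^{-2i-1}\right),
\]
which tends to $\pi_r$ as $s\to\infty$.

Since $k$, $|T|$ and $\dim\mathcal M_{-27d}$ are $O(L)$, there are $3^{O(L^2)}$ triples $(\rho,U,B)$. Sum Proposition \ref{prop:equi} over those with $U$ visible and $B$ of corank $r$. The total error is $3^{O(L^2)}\eta=o(1)$, so Corollary \ref{cor:first} gives
\[
\PP\big(r_3(E_{d,n})=r\big)=\E_n\,\pi_r\big(\dim U(n)\big)+o(1)=\pi_r\cdot\PP\big(\dim U(n)\equiv r\bmod2\big)+o(1).
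\]
The corank of $B_n$ has the parity of $\dim U(n)$, and it equals $r_3(E_{d,n})$ with probability $1-o(1)$. This proves Theorem \ref{thm:grid}, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
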